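\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\Prism}{{\boldsymbol\Delta}}
\newcommand{\OE}{\O_\Prism[\tfrac1{\mc I}]^\wedge_{(\pi)}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Dp}{D_{\mathrm{perf}}}
\newcommand{\Dl}{D_{\mathrm{lisse}}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\pfd}{\mathrm{pfd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Loc}{Loc}
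\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Laurent $F$-crystals and the perfectoid space of a prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite extension $L$ of $\Q_p$ and a formal scheme $X$ over $\O_L$, Marks identified Laurent $F$-crystals on the $L$-typical prismatic site of $X$ with $\O_L$-local systems on the generic fiber, compatibly with cohomology. We give a simpler proof, which includes the statement for perfect complexes. Every prism determines an affinoid perfectoid space over the generic fiber, and this construction is right adjoint to $\Ainf$. The adjunction yields the equivalence, and it also yields flat descent for Laurent $F$-crystals. The proof does not use the classification of perfect prisms, the descent theorem of Drinfeld and Mathew, or the approximation theorem of Gabber and Ramero.
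\end{abstract}

\section{Introduction}

Fontaine \cite{F} described the $p$-adic Galois representations of a $p$-adic field by semilinear algebra, in the form of \'etale $(\varphi,\Gamma)$-modules. Bhatt and Scholze \cite[corollary~3.8]{BS2} found a version of this description over any bounded $p$-adic formal scheme $X$: the $\Z_p$-local systems on the generic fiber are equivalent to \emph{Laurent $F$-crystals}, which are certain vector bundles with Frobenius on the prismatic site. Wu \cite{Wu} treated the ring of integers of a $p$-adic field, and Min and Wang \cite{MiW} treated smooth $X$. Comparisons of cohomology appear in \cite{BS1,MiW,GuR}.

Now fix a finite extension $L/\Q_p$, with uniformizer $\pi$ and residue field $\F_q$. Replacing $p$ by $\pi$ and the Frobenius by the $q$-Frobenius gives the $L$-typical prisms of Marks \cite{M} and Ito \cite{I}, and a site $X_{\Prism_L}$. Our purpose is to give a simpler proof of the main theorem of \cite{M}.

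\begin{thm}[{\cite[theorem~1.3 and \S5.2]{M}}]\label{thm:main}
For any formal scheme $X$ adic over $\Spf\O_L$, with generic fiber $X_\eta$, the following hold.
\begin{enumerate}
\item[(1)] There are compatible equivalences
\begin{align*}
\Vect(X_{\Prism_L},\OE)^{\phi=1}&\simeq\Loc_{\O_L}(X_\eta),\\
\Dp(X_{\Prism_L},\OE)^{\phi=1}&\simeq\Dl(X_\eta,\O_L).
\end{align*}
\item[(2)] Whenever either equivalence matches $\mc M$ with $T$, we have
\[R\Gamma(X_{\Prism_L},\mc M)^{\phi=1}\cong R\Gamma(X_{\eta,\et},T).\]
\end{enumerate}
\end{thm}

For a complex, $(-)^{\phi=1}$ denotes the fiber of $\phi-1$. For a category, it denotes the category of objects $M$ equipped with an isomorphism $\phi^*M\cong M$. As in \cite{BS2,M}, we regard $X_\eta$ as a locally spatial diamond, which does not change its \'etale site \cite[lemma~15.6]{S}.

The proof in \cite{M} follows that of \cite{BS2} and has five ingredients:
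\begin{enumerate}
\item[(a)] the perfection of an $L$-typical prism, and the equivalence between perfect $L$-typical prisms and integral perfectoid rings over $\O_L$ \cite[\S2.2, \S3.2]{M};
\item[(b)] the Drinfeld--Mathew descent theorem \cite[theorem~5.8]{Mat}, which identifies modules on the site with compatible systems of modules over prisms;
\item[(c)] the approximation theorem \cite[proposition~5.4.53]{GR};
\item[(d)] Katz's theorem on Frobenius modules \cite[proposition~4.1.1]{K}, extended to perfect complexes as in \cite[proposition~3.6]{BS2};
\item[(e)] tilting and v-descent.
\end{enumerate}
We keep (e). Ingredient (b) is dropped. Of (a) there remains only a statement about Tate rings, which we reduce to ordinary tilting by taking a norm. In place of (c) and (d) we give two short arguments with matrices.

\subsection{Overview of the proof}

An affinoid perfectoid space $S=\Spa(C,C^+)$ over $L$ with a map $\Spf C^+\to X$ gives a prism $\Ainf(S)\in X_{\Prism_L}$. In the other direction, we attach to each prism $(A,I)$ such a space $Y_A$, an untilt of the completed perfection of $(A/\pi)[1/I]$. We prove two things about it.
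\begin{itemize}
\item The functor $A\mapsto Y_A$ is right adjoint to $\Ainf$, and it takes flat covers to v-covers (proposition~\ref{prop:adjoint}).
\item \'Etale Frobenius modules over $A[1/I]^\wedge_{(\pi)}$ are local systems on $Y_A$ (proposition~\ref{prop:local}).
\end{itemize}
Since a right adjoint is cofinal, it follows that
\[\lim_A\Vect(A[\tfrac1I]^\wedge_{(\pi)})^{\phi=1}\simeq\lim_A\Loc_{\O_L}(Y_A)\simeq\lim_S\Loc_{\O_L}(S)\simeq\Loc_{\O_L}(X_\eta).\]
The same line, with $A$ running over a covering sieve, proves flat descent for Frobenius modules. This is why (b) is not needed: we never descend a module without its Frobenius. Likewise, $Y_A$ lives on the generic fiber from the start, so perfectoid rings with $\pi$-torsion do not arise.

Several of the lemmas are versions of known facts, and we credit them where they occur. No result of \cite{M} or \cite{BS2} is used.

\subsection{Quoted results}

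From perfectoid geometry we use the following.
\begin{enumerate}
\item[(P1)] \emph{Tilting} (Fontaine, Kedlaya--Liu; \cite[\S6.2, theorem~6.2.11]{SW}). For a perfectoid Tate--Huber pair $(C,C^+)$, the map $\theta:W(C^{\flat+})\to C^+$ is surjective. The functor $(C,C^+)\mapsto(C^\flat,C^{\flat+},\ker\theta)$ is an equivalence onto the triples $(R,R^+,J)$ in which $(R,R^+)$ is perfectoid of characteristic $p$ and $J\subseteq W(R^+)$ is generated by some $p+[\varpi]\alpha$, with $\varpi$ a pseudouniformizer.
\item[(P2)] If $Y=\Spa(R,R^+)$ is affinoid perfectoid of characteristic $p$, then $R\Gamma(Y_\et,\O)=R$, and finite \'etale spaces over $Y$ correspond to finite \'etale $R$-algebras \cite[\S6]{S}.
\item[(P3)] \emph{v-descent.} For a locally spatial diamond $Y$, pullback from $Y_\et$ to the quasi-pro-\'etale site or the v-site preserves the cohomology of abelian sheaves \cite[propositions~14.7, 14.8]{S}. Every $\F_q$-local system on either site comes from $Y_\et$ (\cite[\S\S9--10]{S}, \cite[\S3]{MW}).
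\end{enumerate}
From algebra we use the basic theory of the \'etale site of a scheme and the following.
\begin{enumerate}
\item[(A1)] A ring that is derived complete along an ideal is henselian along it, and henselianity passes to smaller ideals and to integral algebras. If $(D,J)$ is henselian and $Z$ is affine and \'etale over $D$, then $Z(D)=Z(D/J)$ \cite[Tags 0G3H, 09XD]{St}.
\item[(A2)] If $B$ is $\pi$-adically complete, then $\Dp(B)\simeq\lim_n\Dp(B/\pi^n)$, and likewise for finite projective modules (\cite[lemma~8.2]{BHL}, \cite[Tag 0D4B]{St}).
\item[(A3)] The Lang map $g\mapsto g\,(g^{(q)})^{-1}$ on $\GL_{r,\F_q}$ is \'etale and surjective \cite{La}. Here $g^{(q)}$ is obtained by raising every entry to the $q$th power.
\end{enumerate}

\subsection{Structure of the paper}

In \S\ref{sec:delta} we prove two facts about ramified Witt vectors. In \S\ref{sec:prisms} we construct $Y_A$ and prove the adjunction. Frobenius modules over one prism are treated in \S\ref{ssec:local}, and theorem~\ref{thm:main} is proved in \S\ref{ssec:global}.

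We write $\Lambda_n=\O_L/\pi^n$. Derived categories are stable $\infty$-categories. The zero ring is allowed as a prism and as a perfectoid ring, and large sites are cut off at a suitable cardinal as usual.

\section{\texorpdfstring{$\delta_L$}{delta\_L}-algebras and ramified Witt vectors}\label{sec:delta}

\subsection{Basic theory}

\begin{defn}
A \emph{$\delta_L$-algebra} consists of an $\O_L$-algebra $A$ and a map $\delta:A\to A$ such that $\delta(\alpha)=(\alpha-\alpha^q)/\pi$ for $\alpha\in\O_L$, and
\begin{align*}
\delta(xy)&=x^q\delta(y)+y^q\delta(x)+\pi\delta(x)\delta(y),\\
\delta(x+y)&=\delta(x)+\delta(y)-\sum_{0<i<q}\tfrac1\pi\tbinom qi x^iy^{q-i}.
\end{align*}
Its Frobenius is the $\O_L$-algebra endomorphism $\phi(x)=x^q+\pi\delta(x)$.
\end{defn}

For any ideal $J\subseteq A$, these identities give
\begin{equation}\label{eq:semilinear}
\delta\Big(\sum a_ix_i\Big)\equiv\sum a_i^q\,\delta(x_i)\pmod{(\pi,J)}\qquad(a_i\in A,\ x_i\in J).
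\end{equation}

For a perfect $\F_q$-algebra $R$, put $W_L(R)=W(R)\otimes_{W(\F_q)}\O_L$. This ring is $\pi$-torsion free and $\pi$-adically complete, with reduction $R$. The $q$-Frobenius of $R$ induces an automorphism $\phi$, which makes it a $\delta_L$-algebra. The next lemma is a special case of the universal property of Witt vectors, due to Joyal for $L=\Q_p$; see \cite{Bo}.

\begin{lem}\label{lem:lift}
If $A$ is a $\delta_L$-algebra and $R$ is a perfect $\F_q$-algebra, then every $\O_L$-algebra map $f:A\to R$ has a unique lift to a $\delta_L$-map $A\to W_L(R)$.
\end{lem}
\begin{proof}
On the set-theoretic lifts $g$ of $f$, consider the operator
\[(\Psi g)(x)=\phi^{-1}\big(g(x)^q+\pi g(\delta x)\big).\]
Its fixed points are the lifts that commute with $\delta$. For $n\ge1$, a congruence $y\equiv z$ modulo $\pi^n$ implies $y^q\equiv z^q$ modulo $\pi^{n+1}$. So $\Psi$ is a $\pi$-adic contraction and has a unique fixed point. By the same congruence and the identities for $\delta$, if $g$ is an $\O_L$-algebra map modulo $\pi^n$, then $\Psi g$ is one modulo $\pi^{n+1}$. Hence the fixed point is an $\O_L$-algebra map.
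\end{proof}

\subsection{Untilts over \texorpdfstring{$L$}{L}}

Let $(R,R^+)$ be a perfectoid pair over $\F_q$. Any $\xi\in W_L(R^+)$ can be written uniquely as $[a]+\pi u$, and then $\delta(\xi)\equiv u^q\pmod\pi$. We call $\xi$ \emph{primitive} if $a$ is a pseudouniformizer and $u$, or equivalently $\delta(\xi)$, is a unit.

If $(C,C^+)$ is a perfectoid pair over $(L,\O_L)$, then Teichm\"uller representatives make its tilt an $\F_q$-algebra, and $\theta$ extends $\O_L$-linearly to $\theta_L:W_L(C^{\flat+})\to C^+$. The following is known from the work of Fargues--Fontaine and Kedlaya--Liu \cite{FF,KL}. We deduce it from (P1) by taking norms, a device used in \cite{FF} to change the coefficient field.

\begin{lem}\label{lem:untilt}
The functor $(C,C^+)\mapsto(C^\flat,C^{\flat+},\ker\theta_L)$ is an equivalence from perfectoid pairs over $(L,\O_L)$ to triples $(R,R^+,(\xi))$ with $(R,R^+)$ perfectoid over $\F_q$ and $\xi$ primitive. The inverse is given by $C^+=W_L(R^+)/\xi$.
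\end{lem}
\begin{proof}
Let $\xi=[a]+\pi u$ be primitive, and let $N$ be the norm of the finite free algebra $W_L(R^+)$ over $W(R^+)$. Then $\xi$ divides $N\xi$. Moreover $N\xi\equiv N(\pi u)\pmod{[a]}$, and $N(\pi u)$ is $p$ times a unit. By (P1), $C^+=W(R^+)/N\xi$ defines an untilt of $(R,R^+)$, with pseudouniformizer $[a]$. We claim that
\begin{equation}\label{eq:norm}
W(R^+)/N\xi\longrightarrow W_L(R^+)/\xi
\end{equation}
is an isomorphism. It is finite, and modulo $[a]$ it is the identity of $R^+/a$, so it is surjective by Nakayama's lemma. Since $\pi,\xi$ is a regular sequence, $[a]=-\pi u$ is a nonzerodivisor in the target. The kernel is therefore $[a]$-divisible, hence zero. Thus $C^+$ is an $\O_L$-algebra in which $\pi$ is a pseudouniformizer, and $\ker\theta_L=(\xi)$.

Conversely, let $(C,C^+)$ be perfectoid over $(L,\O_L)$, with tilt $(R,R^+)$. Choose a pseudouniformizer $\varpi\in R^+$ such that $\varpi^\sharp$ divides $\pi$. As $\theta_L$ is surjective, its kernel contains an element $\xi=\pi+[\varpi]\alpha$. Write $\xi=[a]+\pi u$. Then $u\equiv1\pmod{[\varpi]}$ and $a^\sharp=-\pi\theta_L(u)$, so $\xi$ is primitive. Now $N\xi$ is a multiple of a generator of $\ker\theta$. Both elements become $p$ times a unit in $W(R^+/\mathfrak m)$ for every maximal ideal $\mathfrak m$, so $N\xi$ generates $\ker\theta$. By \eqref{eq:norm}, $\xi$ generates $\ker\theta_L$.
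\end{proof}

\section{\texorpdfstring{$L$}{L}-typical prisms}\label{sec:prisms}

We recall the site in \S\ref{ssec:basic} and relate it to the generic fiber in \S\ref{ssec:space}.

\subsection{Basic theory}\label{ssec:basic}

\begin{defn}
An \emph{$L$-typical prism} $(A,I)$ consists of a $\delta_L$-algebra $A$ and an invertible ideal $I$, such that $A$ is derived $(\pi,I)$-complete and $\pi\in I+\phi(I)A$. It is \emph{bounded} if $A/I$ has bounded $\pi$-power torsion. Maps of prisms are $\delta_L$-maps that respect the ideals.

The site $X_{\Prism_L}$ is the opposite of the category of bounded $L$-typical prisms with a map $\Spf(A/I)\to X$ over $\O_L$. Its covers are the $(\pi,I)$-completely faithfully flat maps. We often write $A$ for an object.
\end{defn}

Parts (2) and (3) below are the analogues of \cite[lemmas~3.6 and 3.5]{BS1}.

\begin{lem}\label{lem:ideal}
Let $(A,I)$ be an $L$-typical prism.
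\begin{enumerate}
\item[(1)] The elements of $I$ and $\delta(I)$, together with $\pi$, generate the unit ideal.
\item[(2)] The ideal $I^q$ is principal.
\item[(3)] For every map of prisms $(A,I)\to(A',I')$ we have $IA'=I'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $J=(\pi,I,\delta(I))$. Write $\pi=x+\sum b_i\phi(y_i)$ with $x,y_i\in I$, and put $v=1-\sum b_i\delta(y_i)$. Then $\pi v\in I$, so $\delta(\pi v)\in J$. On the other hand, $\delta(\pi v)\equiv\delta(\pi)v^q\equiv1\pmod J$.

(2) By \eqref{eq:semilinear}, $\delta$ defines a linear map from the $q$-Frobenius pullback of the line bundle $I\otimes A/(\pi,I)$ to $A/(\pi,I)$. It is surjective by (1), hence an isomorphism. This pullback is $I^q\otimes A/(\pi,I)$, and $(\pi,I)$ lies in the Jacobson radical, so Nakayama's lemma applies.

(3) Write $IA'=KI'$ for an ideal $K$. By \eqref{eq:semilinear}, $\delta(I)$ maps into $(\pi,I')+K$. By (1) this is the unit ideal, so $K=A'$.
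\end{proof}

\subsection{The perfectoid space of a prism}\label{ssec:space}

Let $X_\pfd$ be the category of affinoid perfectoid spaces $S=\Spa(C,C^+)$ over $\Spa(L,\O_L)$ equipped with an $\O_L$-map $\Spf C^+\to X$. By definition, the diamond $X_\eta$ is the sheafification of $S\mapsto X(\Spf C^+)$. A presheaf is the colimit of its elements, so every v-sheaf of $\infty$-categories $\mc L$ satisfies
\begin{equation}\label{eq:generic}
\mc L(X_\eta)\simeq\lim_{S\in X_\pfd}\mc L(S).
\end{equation}

For $S\in X_\pfd$ put $\Ainf(S)=(W_L(C^{\flat+}),\ker\theta_L)$. By lemma~\ref{lem:untilt}, the ideal has a primitive generator $\xi=[a]+\pi u$. Since $C^{\flat+}$ is $a$-torsion free and $a$-adically complete, $\xi$ is a nonzerodivisor and $W_L(C^{\flat+})$ is $(\pi,\xi)$-complete. Since $\delta(\xi)$ is a unit, $\pi\in(\xi,\phi(\xi))$. The quotient $C^+$ is $\pi$-torsion free. We thus have a functor
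\[\Ainf:X_\pfd\longrightarrow X_{\Prism_L}.\]

\begin{const}\label{const:Y}
Let $(A,I)\in X_{\Prism_L}$ and choose a generator $t$ of $I^q$. Let
\[P=\varinjlim_{x\mapsto x^q}(A/\pi)[1/t],\]
and let $P^+$ be the integral closure of the image of $A$ in $P$. Let $R^+$ be the $t$-adic completion of $P^+$, and put $R=R^+[1/t]$. The Tate ring $R$ is complete and perfect, so $(R,R^+)$ is a perfectoid pair. By construction, maps from $(R,R^+)$ to a perfectoid pair $(R',R'^+)$ over $\F_q$ correspond to $\O_L$-algebra maps $A\to R'^+$ that send $t$ to a pseudouniformizer.

Lemma~\ref{lem:lift} gives a $\delta_L$-map $\epsilon:A\to W_L(R^+)$. We claim that $IW_L(R^+)$ has a primitive generator. The line bundle $I\otimes_AR^+$ is trivial, because its pullback under the automorphism $x\mapsto x^q$ is $I^q\otimes_AR^+$. By Nakayama's lemma, $IW_L(R^+)$ is generated by one element $\xi=[a]+\pi u$. We have $a^qR^+=tR^+$, so $a$ is a pseudouniformizer. By \eqref{eq:semilinear} and lemma~\ref{lem:ideal}(1), the ideal $(\pi,\xi,\delta(\xi))$ is the unit ideal. Hence $\delta(\xi)$ is a unit, which proves the claim.

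Let $Y_A$ be the untilt of $\Spa(R,R^+)$ that lemma~\ref{lem:untilt} attaches to $(\xi)$. The map $A/I\to W_L(R^+)/\xi$ makes $Y_A$ an object of $X_\pfd$. As a diamond, $Y_A$ is just $\Spa(R,R^+)$.
\end{const}

\begin{prop}\label{prop:adjoint}
\leavevmode
\begin{enumerate}
\item[(1)] The functor $A\mapsto Y_A$ is right adjoint to $\Ainf$.
\item[(2)] If $A\to A'$ is a cover of prisms, then $Y_{A'}\to Y_A$ is a v-cover.
\end{enumerate}
\end{prop}
Part (2) parallels the observation in \cite[notation~3.1]{BS2} that quasisyntomic covers induce v-covers of generic fibers.
\begin{proof}
(1) Let $S\in X_\pfd$ have tilt $\Spa(R',R'^+)$, and let $g:(A,I)\to\Ainf(S)$ be a map of prisms. By lemma~\ref{lem:ideal}(3), $g(I)$ generates $\ker\theta_L$, so $t$ becomes a pseudouniformizer in $R'^+$. The reduction of $g$ therefore factors through a unique map $h:(R,R^+)\to(R',R'^+)$. By lemma~\ref{lem:lift}, $h$ is also the unique map with $g=W_L(h)\circ\epsilon$. As $W_L(h)$ carries $IW_L(R^+)$ into $\ker\theta_L$, lemma~\ref{lem:untilt} shows that $h$ is the tilt of a unique map $S\to Y_A$ over $L$. This map respects the structure maps to $X$ exactly when $g$ does.

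(2) Both spaces are affinoid, so it suffices to prove surjectivity on points. A point of $\Spa(R,R^+)$ is given by a map from $A/\pi$ to a valuation ring $V$ in which $t\ne0$ and $\bigcap_m t^mV=0$, up to extensions of such valuation rings. Given $V$, each ring $D_m=A'\otimes_AV/t^m$ is faithfully flat over $V/t^m$. In particular, an element of $D_{m+1}$ killed by $t$ vanishes in $D_m$, so $D=\lim_mD_m$ is $t$-torsion free. Every nonzero element of $V$ divides a power of $t$, so $D$ is flat over $V$.

Since $D$ surjects onto $D_1$, it has a prime $\mathfrak q$ above the maximal ideal of $V$. By going down, $\mathfrak q$ contains a prime $\mathfrak p$ above $(0)$. Let $V'$ be a valuation ring dominating $(D/\mathfrak p)_{\mathfrak q}$. Then $V'/\bigcap_mt^mV'$ is an extension of $V$ that receives a compatible map from $A'/\pi$. It defines the required point of $Y_{A'}$.
\end{proof}

\section{Laurent \texorpdfstring{$F$}{F}-crystals}\label{sec:crystals}

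In \S\ref{ssec:local} we work over a single prism. In \S\ref{ssec:global} we let the prism vary.

\subsection{\'Etale \texorpdfstring{$\varphi_q$}{phi\_q}-modules over a prism}\label{ssec:local}

For a prism $(A,I)$ with $I^q=(t)$, put $\mc E(A)=A[1/I]^\wedge_{(\pi)}=\lim_n(A/\pi^n)[1/t]$. Since $\phi(t)\equiv t^q\pmod\pi$, the Frobenius extends to $\mc E(A)$. An \emph{\'etale $\varphi_q$-module} over a ring $B$ with Frobenius $\phi$ is an object of $\Vect(B)^{\phi=1}$, where $\Vect(B)$ is the category of finite projective modules.

\begin{defn}
For a scheme or a locally spatial diamond $Y$, put
\[\Dl(Y,\O_L)=\lim_n\Dp(Y_\et,\Lambda_n).\]
The full subcategory $\Loc_{\O_L}(Y)$ consists of the systems $T=(T_n)$ in which each $T_n$ is a \emph{local system}, that is, a locally constant sheaf of finite free $\Lambda_n$-modules. We write $R\Gamma(Y_\et,T)=R\lim_nR\Gamma(Y_\et,T_n)$.
\end{defn}

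The equivalent pro-\'etale description is recalled in remark~\ref{rmk:proet}.

\begin{prop}\label{prop:local}
There is an $\O_L$-linear tensor equivalence, natural in $A\in X_{\Prism_L}$,
\[\Dp(\mc E(A))^{\phi=1}\simeq\Dl(Y_A,\O_L).\]
It identifies $\Vect(\mc E(A))^{\phi=1}$ with $\Loc_{\O_L}(Y_A)$.
\end{prop}

We will compare both sides with sheaves on the scheme $\Spec(\mc E(A)/\pi)$. The first lemma is a form of Katz's theorem \cite{K}; for $\Lambda_n=\F_p$ it is \cite[proposition~3.6]{BS2}. Minimal complexes let us treat modules and complexes together. We do not assume flatness over $\Lambda_n$, since prisms can have $\pi$-torsion.

\begin{lem}\label{lem:lang}
Let $B$ be a $\Lambda_n$-algebra with a $\Lambda_n$-algebra endomorphism $\phi$ lifting the $q$-Frobenius. Assume that $\pi^{n-1}\ne0$ in every local ring of $B$. Then $T\mapsto T\otimes^{\mathbf L}_{\Lambda_n}\O$ is an equivalence
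\[\Dp((\Spec B)_\et,\Lambda_n)\xrightarrow{\ \sim\ }\Dp((\Spec B)_\et,\O)^{\phi=1}=\Dp(B)^{\phi=1},\]
under which local systems correspond to \'etale $\varphi_q$-modules.
\end{lem}
\begin{proof}
As $\pi$ is nilpotent, $\phi$ extends uniquely to a Frobenius lift on each \'etale $B$-algebra. This defines $\phi$ on $\O$. Let $(B',\mathfrak m)$ be a strict henselization of $B$. For $0\le i<n$, the module $\pi^iB'/\pi^{i+1}B'$ is nonzero by hypothesis. Its generator $\pi^i$ identifies it with a quotient ring of $B'/\pi$, which is strictly henselian and on which $\phi$ acts by $x\mapsto x^q$. On this ring $\phi-1$ is surjective with kernel $\F_q$. Filtering by powers of $\pi$, we find that
\begin{equation}\label{eq:AS}
0\longrightarrow\Lambda_n\longrightarrow\O\xrightarrow{\ \phi-1\ }\O\longrightarrow0
\end{equation}
is exact. Tensoring \eqref{eq:AS} with $T^\vee\otimes^{\mathbf L}T'$ shows that the functor is fully faithful over every \'etale $B$-algebra. It remains to show that each $M\in\Dp(B)^{\phi=1}$ is locally in its image.

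First let $M$ be free over $B'$, with Frobenius $x\mapsto F\phi(x)$. We claim that it has a basis of fixed vectors. By (A3) we can change the basis so that $F\equiv1\pmod\pi$. If $F=1+\pi^iH$ with $i\ge1$, use \eqref{eq:AS} to solve $G-\phi(G)=H$. The basis given by $1+\pi^iG$ is then fixed modulo $\pi^{i+1}$. The claim follows by induction.

In general, represent $M\otimes^{\mathbf L}_BB'$ by a minimal complex $K$, that is, a bounded complex of finite free modules whose differentials vanish modulo $\mathfrak m$. Since $\phi(\mathfrak m)\subseteq\mathfrak m$, the complex $\phi^*K$ is minimal too. The Frobenius of $M$ is represented by a quasi-isomorphism $\phi^*K\to K$. By minimality it is termwise invertible modulo $\mathfrak m$, hence termwise invertible. Choose a basis of fixed vectors in each term. The matrices of the differentials are then fixed by $\phi$, so by \eqref{eq:AS} their entries lie in $\Lambda_n$. Thus $K=K_0\otimes_{\Lambda_n}B'$ compatibly with Frobenius, for a bounded complex $K_0$ of finite free $\Lambda_n$-modules. This isomorphism of perfect complexes with Frobenius spreads out to an \'etale neighborhood. If $M$ is a finite projective module, then $K_0$ is concentrated in degree $0$, which gives the last assertion.
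\end{proof}

The second lemma passes from the scheme to the perfectoid space. It uses the familiar fact that Frobenius contracts small elements. Similar arguments appear in \cite[\S2.6]{EG2}, and the reduction to free modules is from \cite[lemma~5.2.14]{EG1}.

\begin{lem}\label{lem:hensel}
In the notation of construction~\ref{const:Y}, put $Y=\Spa(R,R^+)$ and let $\rho:Y_\et\to(\Spec P)_\et$ be the natural morphism.
\begin{enumerate}
\item[(1)] The functor $\rho^*$ preserves the cohomology of $\F_q$-local systems.
\item[(2)] Every $\F_q$-local system on $Y$ is a pullback along $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be $P^+$ or $R^+$. By (A1), the pair $(D,tD)$ is henselian. Therefore:
\begin{equation}\label{eq:contract}
\text{if }H\in tM_r(D),\text{ then }y\mapsto y-Hy^{(q)}\text{ is a bijection of }D^r.
\end{equation}
Indeed, the equations $y-Hy^{(q)}=c$ have the identity as Jacobian, and they have exactly one solution modulo $t$. We also have, for every $m$,
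\begin{equation}\label{eq:dense}
P/t^mP^+=R/t^mR^+.
\end{equation}

(1) Let $T$ correspond to the \'etale $\varphi_q$-module $M$ over $P$ under lemma~\ref{lem:lang}. The Artin--Schreier sequences on $\Spec P$ and on $Y$, together with (P2), identify the map on cohomology with
\[M^{\phi=1}\longrightarrow(M\otimes_PR)^{\phi=1}.\]
We show that this is a quasi-isomorphism for every finite projective $M$ with a semilinear endomorphism. Adding a complement on which $\phi$ is zero, we may assume that $M=P^r$ with $\phi(x)=Fx^{(q)}$. Choose $m$ with $t^{m(q-1)}F\in tM_r(P^+)$. By \eqref{eq:contract}, $\phi-1$ is bijective on $t^mD^r$ for both choices of $D$. By \eqref{eq:dense}, the quotients by these subgroups agree.

(2) By (P2) and lemma~\ref{lem:lang}, a local system on $Y$ comes from an \'etale $\varphi_q$-module $N$ over $R$. If $N\oplus N'\cong R^s$, then
\[N'\oplus R^s\cong N'\oplus\phi^*N\oplus\phi^*N'\cong R^s\oplus\phi^*N'\cong\phi^*(N'\oplus R^s).\]
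So $N$ is a summand of a free \'etale $\varphi_q$-module. By (1), $\rho^*$ is fully faithful on local systems, so its image is closed under summands. We may thus assume that $N$ is free, with Frobenius matrix $F\in\GL_r(R)$.

Choose $c\ge0$ with $t^cF,\,t^cF^{-1}\in M_r(R^+)$, and $m$ with $m(q-1)>2c$. By \eqref{eq:dense} there is $F'\in M_r(P)$ congruent to $F$ modulo $t^{m+c}M_r(R^+)$. For $g=1+t^mZ$, the equation $gF=F'g^{(q)}$ reads
\[Z-t^{m(q-1)}F'Z^{(q)}F^{-1}=t^{-m}(F'F^{-1}-1).\]
It has a solution $Z\in M_r(R^+)$ by \eqref{eq:contract}, applied in $r^2$ variables. Then $g$ is invertible and identifies $N$ with the base change of $(P^r,F')$. Finally, $\det F'$ is a unit of $R$. By \eqref{eq:dense}, some $y\in P$ satisfies $y\det F'\in1+tP^+\subseteq P^\times$. So $(P^r,F')$ is \'etale, and lemma~\ref{lem:lang} gives the desired local system on $\Spec P$.
\end{proof}

The passage from $\F_q$ to $\Lambda_n$ is a standard d\'evissage.

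\begin{lem}\label{lem:devissage}
Let $f:\mc Y\to\mc X$ be a morphism between quasi-compact topoi that has properties (1) and (2) of lemma~\ref{lem:hensel}. Then $f^*$ is an equivalence on $\Dp(-,\Lambda_n)$ and on $\Lambda_n$-local systems.
\end{lem}
\begin{proof}
Consider bounded complexes of $\Lambda_n$-modules with finite locally constant cohomology sheaves. They are locally constant \cite[Tag 094G]{St}. For two of them, $R\mc Hom(K,K')$ therefore commutes with $f^*$, is bounded below, and has finite locally constant cohomology sheaves. Any such sheaf has a finite filtration with $\F_q$-local systems as quotients. So $f^*$ is fully faithful on these complexes by (1), and then essentially surjective by (2). Such a complex $K$ is perfect if and only if $K\otimes^{\mathbf L}_{\Lambda_n}\F_q$ is bounded. It is a local system if and only if $K\otimes^{\mathbf L}_{\Lambda_n}\F_q$ lies in degree $0$. Both conditions can be tested after $f^*$, which is faithful on $\F_q$-local systems.
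\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:local}]
Put $B_n=(A/\pi^n)[1/t]$. Let $k$ be the perfect closure of the residue field at a prime of $B_n$. By lemma~\ref{lem:lift} applied to $A\to k$, the local ring at this prime maps to $W_L(k)/\pi^n$, so $\pi^{n-1}$ is nonzero in it. Thus lemma~\ref{lem:lang} applies to $B_n$. The map $\Spec P\to\Spec B_n$ is a universal homeomorphism, so it identifies the \'etale sites. Using lemmas~\ref{lem:hensel} and \ref{lem:devissage}, we obtain
\[\Dp(B_n)^{\phi=1}\xleftarrow{\ \sim\ }\Dp((\Spec B_n)_\et,\Lambda_n)\xrightarrow{\ \sim\ }\Dp(Y_{A,\et},\Lambda_n),\]
with \'etale $\varphi_q$-modules corresponding to local systems. All the functors are pullbacks along natural morphisms of ringed topoi. They are therefore $\O_L$-linear tensor functors, natural in $A$ and $n$. Now take the limit over $n$ and use (A2).
\end{proof}

\subsection{Laurent \texorpdfstring{$F$}{F}-crystals and local systems}\label{ssec:global}

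\begin{defn}
Let $\OE$ be the sheaf on $X_{\Prism_L}$ associated with $A\mapsto\mc E(A)$. A module over it is a \emph{vector bundle} if it is locally induced from a finite projective $\mc E(A)$-module. A complex is \emph{perfect} if it is locally induced from a perfect complex over $\mc E(A)$. The \emph{Laurent $F$-crystals} are the objects of $\Vect(X_{\Prism_L},\OE)^{\phi=1}$.
\end{defn}

By (P3) and lemma~\ref{lem:devissage}, applied on spatial open subsets, the category $\Dp(-,\Lambda_n)$ of a locally spatial diamond is the same on the \'etale, quasi-pro-\'etale and v-sites. So is the category of local systems. In particular, $\Dl(-,\O_L)$ and $\Loc_{\O_L}$ are v-sheaves.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Write $\mc L=\Dl(-,\O_L)$ and $\mc C(A)=\Dp(\mc E(A))^{\phi=1}$, so that $\mc C(A)\simeq\mc L(Y_A)$ by proposition~\ref{prop:local}. The functor $A\mapsto Y_A$ is a right adjoint, hence cofinal. Together with \eqref{eq:generic}, this gives
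\begin{equation}\label{eq:main}
\lim_{A\in X_{\Prism_L}}\mc C(A)\simeq\lim_{S\in X_\pfd}\mc L(S)\simeq\mc L(X_\eta).
\end{equation}

The same argument shows that $\mc C$ is a sheaf. Let $\mc U$ be a covering sieve of $A$, and let $\mc V$ be the sieve of those $S\to Y_A$ whose adjoint lies in $\mc U$. For $A'\in\mc U$, the adjoint of $Y_{A'}\to Y_A$ factors through $A'$, so $Y_{A'}\in\mc V$. Thus the adjunction restricts to one between $\mc V$ and $\mc U$, and $\mc V$ is a v-covering sieve by proposition~\ref{prop:adjoint}(2). Hence
\[\lim_{A'\in\mc U}\mc C(A')\simeq\lim_{S\in\mc V}\mc L(S)\simeq\mc L(Y_A)\simeq\mc C(A).\]

It follows formally that the natural functor from $\mc C$ to the sheaf
\[\mc C'(A)=\Dp(X_{\Prism_L}/A,\OE)^{\phi=1}\]
is an equivalence. Indeed, let $M$ and $N$ be perfect over $\mc E(A)$. The sheaf $R\mc Hom$ between the induced complexes is the sheafification of $A'\mapsto R\Hom(M,N\otimes^{\mathbf L}\mc E(A'))$, as one sees by reducing to $M=N=\mc E(A)$. Sheafification commutes with the fiber of $\phi-1$, so the same holds for maps compatible with Frobenius. As $\mc C$ is a sheaf, $\mc C\to\mc C'$ is fully faithful. The complex underlying an object of $\mc C'$ is locally induced, by definition. By the description of $R\mc Hom$, its Frobenius is then locally induced by an isomorphism. So $\mc C\to\mc C'$ is locally essentially surjective, and hence an equivalence.

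The left side of \eqref{eq:main} is therefore $\Dp(X_{\Prism_L},\OE)^{\phi=1}$. Repeating the argument with the full subcategories $\Vect(\mc E(A))^{\phi=1}$ and $\Loc_{\O_L}(Y_A)$ completes the proof of (1).

The derived equivalence is $\O_L$-linear and preserves the unit object $\mathbf 1$. Hence
\[R\Gamma(X_{\Prism_L},\mc M)^{\phi=1}=R\Hom(\mathbf 1,\mc M)\cong R\Hom(\mathbf 1,T)=R\Gamma(X_{\eta,\et},T),\]
which is (2).
\end{proof}

\begin{rmk}\label{rmk:proet}
In \cite{BS2,M}, a lisse complex is a locally bounded, derived $\pi$-complete complex $T$ on the (quasi-)pro-\'etale site such that $T/\pi$ has finite locally constant cohomology sheaves. This is the same notion as ours. On a replete topos, derived complete complexes are equivalent to compatible systems $T_n=T\otimes^{\mathbf L}\Lambda_n$, with $T=R\lim T_n$ \cite[\S3.5]{BS0}. The conditions on $T$ say exactly that each $T_n$ is perfect, and we saw above that perfect complexes over $\Lambda_n$ are the same on both sites. In particular, the right side of theorem~\ref{thm:main}(2) is also the pro-\'etale cohomology of $T$.
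\end{rmk}

\begin{rmk}
For $A=\Ainf(S)$, construction~\ref{const:Y} gives $Y_A=S$. The local system attached to a Laurent $F$-crystal $\mc M$ therefore satisfies $R\Gamma(S_\et,T_n)=(\mc M(\Ainf(S))/\pi^n)^{\phi=1}$. So the equivalence is the usual \'etale realization.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BHL} B.~Bhatt and D.~Halpern-Leistner. Tannaka duality revisited. \emph{Adv. Math.} 316, 2017.
\bibitem{BS0} B.~Bhatt and P.~Scholze. The pro-\'etale topology for schemes. \emph{Ast\'erisque} 369, 2015.
\bibitem{BS1} B.~Bhatt and P.~Scholze. Prisms and prismatic cohomology. \emph{Ann. of Math.} 196, 2022.
\bibitem{BS2} B.~Bhatt and P.~Scholze. Prismatic $F$-crystals and crystalline Galois representations. \emph{Camb. J. Math.} 11, 2023.
\bibitem{Bo} J.~Borger. The basic geometry of Witt vectors, I: the affine case. \emph{Algebra Number Theory} 5, 2011.
\bibitem{EG1} M.~Emerton and T.~Gee. ``Scheme-theoretic images'' of morphisms of stacks. \emph{Algebr. Geom.} 8, 2021.
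\bibitem{EG2} M.~Emerton and T.~Gee. \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}. Ann. of Math. Studies 215, 2023.
\bibitem{FF} L.~Fargues and J.-M.~Fontaine. Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique. \emph{Ast\'erisque} 406, 2018.
\bibitem{F} J.-M.~Fontaine. Repr\'esentations $p$-adiques des corps locaux, I. In \emph{The Grothendieck Festschrift, II}. Birkh\"auser, 1990.
\bibitem{GR} O.~Gabber and L.~Ramero. \emph{Almost ring theory}. Lecture Notes in Math. 1800, 2003.
\bibitem{GuR} H.~Guo and E.~Reinecke. A prismatic approach to crystalline local systems. arXiv:2203.09490.
\bibitem{I} K.~Ito. Prismatic $G$-displays and descent theory. arXiv:2303.15814.
\bibitem{K} N.~Katz. $p$-adic properties of modular schemes and modular forms. In Lecture Notes in Math. 350, 1973.
\bibitem{KL} K.~Kedlaya and R.~Liu. Relative $p$-adic Hodge theory, II: imperfect period rings. arXiv:1602.06899.
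\bibitem{La} S.~Lang. Algebraic groups over finite fields. \emph{Amer. J. Math.} 78, 1956.
\bibitem{MW} L.~Mann and A.~Werner. Local systems on diamonds and $p$-adic vector bundles. arXiv:2005.06855.
\bibitem{M} S.~Marks. Prismatic $F$-crystals and Lubin--Tate $(\varphi_q,\Gamma)$-modules. arXiv:2303.07620.
\bibitem{Mat} A.~Mathew. Faithfully flat descent of almost perfect complexes in rigid geometry. arXiv:1912.10968.
\bibitem{MiW} Y.~Min and Y.~Wang. Relative $(\varphi,\Gamma)$-modules and prismatic $F$-crystals. arXiv:2110.06076.
\bibitem{S} P.~Scholze. \'Etale cohomology of diamonds. arXiv:1709.07343.
\bibitem{SW} P.~Scholze and J.~Weinstein. \emph{Berkeley lectures on $p$-adic geometry}. Ann. of Math. Studies 207, 2020.
\bibitem{St} The Stacks project authors. \emph{The Stacks project}. \url{https://stacks.math.columbia.edu}.
\bibitem{Wu} Z.~Wu. Galois representations, $(\varphi,\Gamma)$-modules and prismatic $F$-crystals. arXiv:2104.12105.
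\end{thebibliography}

\end{document}
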